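\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\gs}{\mathsf{g}}
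\newcommand{\ws}{\mathsf{w}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Av}{Av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A converse theorem for generating series of winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier, Funke, Imamo\={g}lu and Li showed that the generating series of cycle integrals of a differential of the third kind has a real-analytic modular completion. We determine exactly when this series is modular and when it is mixed mock modular, and we prove the corresponding criteria for meromorphic forms of every positive even weight on modular and Shimura curves. For $\Gamma_0(N)$ the answer is explicit for all $N$. As an application, the winding numbers of closed geodesics around a point of the $j$-line generate a mixed mock modular form if and only if the point is a singular modulus.
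\end{abstract}
\maketitle

\section{Introduction}

Indefinite binary quadratic forms give rise to closed geodesics on modular curves. Shintani \cite{Sh} proved that the periods of a holomorphic cusp form over these geodesics, collected by discriminant, are the coefficients of a modular form of half-integral weight. Bruinier, Funke, Imamo\={g}lu and Li \cite{BFIL} allowed simple poles in weight $2$. The generating series then becomes modular after a non-holomorphic theta series is added for each pole. Their theorem has been extended to meromorphic cusp forms of higher weight for $\SL_2(\Zb)$ by Alfes-Neumann, Bringmann and Schwagenscheidt \cite{ABS}, and it has analogues for harmonic Maass forms \cite{AS} and for linking numbers in hyperbolic manifolds \cite{Ch}. For poles at CM points the traces are related to mock modular forms \cite{BFIL,ABMS}.

These results construct a completion. They do not decide whether the completion is needed, or whether CM points are really special. In this paper we answer both questions.

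As an example, take $\Gamma=\SL_2(\Zb)$ and a fundamental discriminant $\Delta<0$ with genus character $\chi_\Delta$. Let $\Qc_D$ be the set of integral binary quadratic forms of discriminant $D$, and let $c(X)$ be the geodesic on $\Gamma\backslash\Hb$ attached to $X\in\Qc_D$. For $a\in\Cb$ and $d>0$ with $d|\Delta|$ not a square, put
\[
\Ind_d(a):=\sum_{X\in\Gamma\backslash\Qc_{d|\Delta|}}\frac{\chi_\Delta(X)}{2\pi i}\int_{c(X)}\frac{dj}{j-a}.
\]
This is a twisted sum of the winding numbers of the curves $j(c(X))$ around $a$, taken as principal values when necessary. The difference $\Ind_d(a)-\Ind_d(b)$ makes sense for every $d>0$. We say that a $q$-series \emph{represents} a sequence of traces if the two agree at all indices that belong to closed geodesics. By \cite[Theorem 1.1]{BFIL}, the sequence $\Ind_d(1728)$ is represented by a mixed mock modular form.

\begin{thm}\label{thm:one}
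\begin{enumerate}[(i)]
\item Let $a_1,\dots,a_n\in\Cb$, $n\ge1$, no two of which are equal or complex conjugate, and let $r_1,\dots,r_n\in\Cb^\times$. The sequence $\sum_ir_i\Ind_d(a_i)$ is represented by a mixed mock modular form if and only if every $a_i$ is a singular modulus. It is never represented by a modular or mock modular form of weight $3/2$.
\item If $b\notin\{a,\bar a\}$, there is a constant $C>0$ such that
\[
\sum_{d\le x}|\Ind_d(a)-\Ind_d(b)|^2\sim Cx^{3/2}\qquad(x\to\infty).
\]
\end{enumerate}
\end{thm}

Since $\Ind_d(\bar a)=\Ind_d(a)$, the winding numbers determine $a$ exactly up to conjugation.

Now let $N\ge1$ and $k\ge0$ be arbitrary. Let $\Delta\equiv r^2\pmod{4N}$ be a fundamental discriminant, possibly $1$, with $(-1)^{k+1}\Delta>0$, and let $\Qc_{N,D}$ be the set of $[A,B,C]\in\Qc_D$ with $N\mid A$. For a meromorphic modular form $f$ of weight $2k+2$ on $\Gamma_0(N)$, with poles of any order, put
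\[
\Tr_{N,\Delta,d}(f):=\sum_{X\in\Gamma_0(N)\backslash\Qc_{N,d|\Delta|}}\frac{\chi_\Delta(X)}{2\pi i}\int_{c(X)}f(z)X(z,1)^k\,dz .
\]
Let $\Hc_k$ be the span of the polynomials $X\mapsto X(z,1)^k$. The \emph{residue divisor} $\res(f)$ is the map
\begin{equation}\label{eq:res}
P:\Hb\to\Hc_k,\qquad P_\zeta(X):=\res_{z=\zeta}f(z)X(z,1)^k .
\end{equation}
The group $\PGL_2(\Qb)$ acts on forms by $gX=|\det g|\,X\circ g^{-1}$. It acts on $\Hb$, antiholomorphically when $\det g<0$, and on maps $P$ by $(gP)_{g\zeta}(gX)=P_\zeta(X)$. Then $\res(f)$ lies in the space $\Div_k(N)$ of $\Gamma_0(N)$-invariant maps supported on finitely many orbits.

Put $\iota=\smat{-1}{0}{0}{1}$ and $D_p=\smat100p$, and let $W_p$ be the Atkin--Lehner involution at a prime $p$. For $p\mid N$, an element of $\Div_k(N)$ is \emph{$p$-new} if its trace to $\Div_k(N/p)$ is zero. We call an element of $\Div_k(N)$ \emph{negligible} if it is a sum of elements of the following three types:
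\begin{enumerate}
\item $P\in\Div_k(N)$ with $\iota P=-P$;
\item $P\in\Div_k(N)$ with $W_pP=-P$ for some $p\mid N$;
\item $D_p^iP'$, where $0\le i\le l$, $p^{l+1}\mid N$, and $P'\in\Div_k(N/p^l)$ is $p$-new with $W_pP'=-P'$ in level $N/p^l$.
\end{enumerate}
For squarefree $N$, this says that the average over $\iota$ and the Atkin--Lehner group is zero.

Let $\Mc$ be the algebra generated by all weakly holomorphic and mock modular forms, of all weights and levels, and by their derivatives. It contains the mixed mock modular forms (see Section \ref{subsec:mock}).

\begin{thm}\label{thm:N}
\begin{enumerate}[(i)]
\item The traces $\Tr_{N,\Delta,d}(f)$ are represented by a holomorphic modular form of weight $k+3/2$ if and only if $\res(f)$ is negligible. Otherwise they are not represented by a mock modular form of this weight either.
\item They are represented by an element of $\Mc$ if and only if the part of $\res(f)$ supported away from the CM points is negligible. For $k=0$ they are then represented by a mixed mock modular form of weight $3/2$.
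\end{enumerate}
The conditions on $\res(f)$ remain necessary if the coefficients may differ from the traces by errors $b(d)$ with $\sum_{d\le x}|b(d)|^2=O(x^{k+3/2-\delta})$ for some $\delta>0$.
\end{thm}

\begin{rmk}
By Theorem \ref{thm:one}(ii), the last assertion is false for $k=0$ and $\delta=0$. Theorem \ref{thm:N} is deduced from Theorem \ref{thm:main}, which gives necessary and sufficient conditions for every lattice of signature $(2,1)$. We make these conditions explicit in terms of divisors only for $\Gamma_0(N)$.
\end{rmk}

The generating series are closely related to the indefinite theta functions of Zwegers \cite{Zw}, and we use the kernels with polynomials of Roehrig and Zwegers \cite{RZ}. A sufficient condition for such theta functions to be modular is given in \cite{RZ}, and linear relations in signature $(1,1)$ are discussed by Polishchuk \cite{Po}. The difficulty in the converse is to recover the non-holomorphic part from the $q$-series alone, since away from CM points it does not split into finitely many Eichler integrals. We replace $\bar\tau$ by a second variable, as Bringmann and Nazaroglu \cite{BN} do for false theta functions, and average the transformation law over many matrices. The proof of Theorem \ref{thm:one}(ii) follows Marklof's approach to theta sums through long horocycles \cite{Ma}.

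Section \ref{sec:setup} fixes notation. In Section \ref{sec:main} we prove the general criterion. In Section \ref{sec:N} we deduce Theorem \ref{thm:N} by computing the kernel of a Radon transform on the Bruhat--Tits tree. The last section treats the size of the winding numbers and proves Theorem \ref{thm:one}.

\section{Setup}\label{sec:setup}

\subsection{The quadratic space}
Let $(V,Q)$ be a rational quadratic space of signature $(2,1)$, and let $\Or(V)$ be its group of rational isometries. We identify $V_\Rb$ with the real binary forms $X=[A,B,C]$ so that $Q(X)=\nu(B^2-4AC)$ with $\nu>0$. For $e\in V_\Rb$ with $Q(e)=-1$ we write
\[
X=Y+te,\quad Y\perp e,\qquad t=t_e(X),\qquad \lambda=Q(Y)\ge0,\qquad Q(X)=\lambda-t^2 .
\]
To $z=x+iy\in\Hb$ we attach the positive definite form $e_z$ with root $z$ and $Q(e_z)=-1$. We use $z$ in place of $e_z$ in subscripts, so that $t_z(X)=\sqrt\nu\,(A|z|^2+Bx+C)/y$. We call $z$ a \emph{CM point} if the line $\Rb e_z$ is rational. Two points are \emph{isogenous} if their vectors lie in one $\Or(V)$-orbit. Counting points in unit boxes gives, for every lattice $\Lambda\subset V$,
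\begin{equation}\label{eq:count}
\sum_{X\in\Lambda,\ |t-t_0|\le1}e^{-\lambda}\ll1\qquad\text{uniformly in }t_0\in\Rb.
\end{equation}

Let $\varphi:V\to\Cb$ be a finite linear combination of characteristic functions of cosets of lattices. Let $\Gamma\subset\mathrm{Spin}(V)(\Qb)\subset\SL_2(\Rb)$ be a congruence subgroup fixing $\varphi$, and let $o_\zeta$ be the order of the stabilizer of $\zeta\in\Hb$ in the image of $\Gamma$ in $\mathrm{PSL}_2(\Rb)$.

\subsection{Geodesics and cycle integrals}
Let $\Ec$ consist of $0$ and the numbers $Q(X)$ for which $X\neq0$ and $X^\perp$ is isotropic over $\Qb$. Thus $\Ec=\{0\}$ or $\Ec=\{ax^2:x\in\Qb\}$ for some $a>0$. For $Q(X)>0$, orient the geodesic $c_X=\{z:t_z(X)=0\}$ so that $t_z(X)<0$ on its left, as in \cite{BFIL}. If $Q(X)\notin\Ec$, then $c(X)=\Gamma_X\backslash c_X$ is closed, and we let $\gamma_X$ be the corresponding generator of $\Gamma_X$ modulo $\pm1$.

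Let $f$ be meromorphic on $\Hb$, of weight $2k+2$ for $\Gamma$, with finitely many poles modulo $\Gamma$. No condition is imposed at the cusps. The space $\Hc_k$ consists of the harmonic homogeneous polynomials of degree $k$ on $V$, and we define $P_\zeta\in\Hc_k$ by \eqref{eq:res}. Put $\kappa=k+3/2$ and
\[
\Tr_m(f):=\sum_{X\in\Gamma\backslash V,\ Q(X)=m}\frac{\varphi(X)}{2\pi i}\int_{c(X)}f(z)X(z,1)^kdz\qquad(m>0,\ m\notin\Ec).
\]
If $c_X$ meets a pole, the integral is the mean of the two values obtained by pushing $c_X$ slightly to the left and to the right.

\subsection{Mock modular forms}\label{subsec:mock}
Write $\tau=u+iv\in\Hb$, $\ebf(x)=e^{2\pi ix}$ and $q=\ebf(\tau)$. The variable $w$ lies in the lower half-plane $\Hb^-$, and
\[
s:=-i(\tau-w),
\]
so that $s=2v$ for $w=\bar\tau$. A function $F$ is \emph{modular of weight} $\ell\in\frac12\Zb$ if it has at most linear exponential growth at the cusps and $F(\gamma\tau)=J(\gamma,\tau)F(\tau)$ for all $\gamma=\smat abcd$ in some $\Gamma(M)$. Here $J$ is $(c\tau+d)^\ell$ times the usual theta multiplier.

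For a holomorphic modular form $g=\sum_{n\ge0}b(n)q^n$ of weight $2-\ell$, put
\[
g^*(\tau,w):=\sum_{n\ge0}\overline{b(n)}\,q^{-n}\int_s^\infty e^{-2\pi n\sigma}\sigma^{-\ell}d\sigma .
\]
The path is horizontal. For $n=0$ the integral means $s^{1-\ell}/(\ell-1)$, or $-\log s$ if $\ell=1$. A holomorphic function $F$ is \emph{mock modular} of weight $\ell$ if $\widehat F=F+g^*(\tau,\bar\tau)$ is modular of weight $\ell$ for some such $g$. This includes weakly holomorphic forms and the Eisenstein series $E_2$. Following \cite{DMZ}, $F$ is \emph{mixed mock modular} of weight $\ell$ if $F+\sum_jh_jg_j^*(\tau,\bar\tau)$ is modular of weight $\ell$, for finitely many weakly holomorphic $h_j$ of weight $\ell_j$ and holomorphic $g_j$ of weight $2-\ell+\ell_j$.

By \cite[Theorem 3.7]{BF}, every $g_j$ occurs for some mock modular form $\mu_j$. Then $F-\sum h_j\mu_j$ is weakly holomorphic, so mixed mock modular forms lie in $\Mc$. Both $\Mc$ and the space of mock modular forms of a given weight are stable under rational translations of $\tau$. In what follows, periods of functions are rational.

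\begin{lemma}\label{lem:mock}
Let $F\in\Mc$. There are $B>0$ and periodic holomorphic functions $h_1,\dots,h_n$ on $\Hb$ such that, for all $\gamma\in\SL_2(\Zb)$ with $d\ge2c>0$,
\[
F(\gamma\tau)=\sum_jh_j(\tau)\,r_{j,\gamma}(\tau)\qquad(\tau\in\Hb,\ \Re\tau>B),
\]
where $r_{j,\gamma}$ is holomorphic and $O((\|\gamma\||\tau|)^B)$ on the whole half-plane $\Re\tau>B$. If $F$ is mock modular of weight $\ell$, then $(c\tau+d)^{-\ell}F(\gamma\tau)=h_j(\tau)-r_\gamma(\tau)$ for some $j$ and some $r_\gamma$ of the same kind.
\end{lemma}

\begin{proof}
The first property is preserved by sums, products and derivatives, so it is enough to prove the second. We have $\partial_wg^*=-i\,\overline{g(\bar w)}s^{-\ell}$. Hence, for a multiple $g_\gamma$ of $g|_{2-\ell}\gamma$ by a root of unity,
\[
r_\gamma(\tau):=(c\tau+d)^{-\ell}g^*(\gamma\tau,\gamma w)-g_\gamma^*(\tau,w)
\]
is independent of $w$. The function $(c\tau+d)^{-\ell}F(\gamma\tau)+r_\gamma(\tau)=(\widehat F|_\ell\gamma)(\tau)-g_\gamma^*(\tau,\bar\tau)$ is holomorphic and periodic, and it ranges over a finite set as $\gamma$ varies. Now take $w=\gamma^{-1}(-i)$. Then $\Re w\le-1$ and $|\Im w|\gg\|\gamma\|^{-2}$, while $|\gamma\tau-a/c|\le1/2$ for $\Re\tau>0$. The defining series show that both terms of $r_\gamma$ continue to $\Re\tau>0$ with polynomial bounds.
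\end{proof}

\section{Theta series and the main result}\label{sec:main}

\subsection{A singular kernel}
Fix $e$ and $P\in\Hc_k$, viewed as a polynomial $P(Y,t)$. Let $\Delta_Y$ be the Laplacian on $e^\perp$ in coordinates with $Q(Y)=y_1^2+y_2^2$. For $\Re s>0$ put $P^{(s)}=\exp(-\Delta_Y/(8\pi s))P$ and $\gs_s(t)=\sqrt{2s}\,e^{-2\pi st^2}$, and define
\begin{equation}\label{eq:n}
n_{e,P}(X,s):=\frac12\int_\Rb(\sgn t-\sgn\xi)\,P^{(s)}(Y,\xi)\,\gs_s(t-\xi)\,d\xi=:e^{-2\pi st^2}\rho_{e,P}(X,s),
\end{equation}
with $\sgn0=0$. We have $n_{-e,-P}=n_{e,P}$, and $n_{ge,P}(gX,s)=n_{e,P\circ g}(X,s)$ for isometries $g$.

Convolution with $\gs_s$ is the operator $\exp(\partial_t^2/(8\pi s))$. As $P$ is harmonic, it takes $P^{(s)}$ to $P$. Hence $P^{(s)}(Y,\xi)\gs_s(t-\xi)$ equals $P(X)\gs_s(t-\xi)$ plus the $\xi$-derivative of a polynomial times $\gs_s(t-\xi)$. It follows that
\begin{equation}\label{eq:erfc}
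\rho(X,s)=\tfrac12\sgn(t)P(X)\,e^{2\pi st^2}\erfc(\sqrt{2\pi s}\,|t|)+(\text{a Laurent polynomial in }\sqrt s).
\end{equation}
For $t\ne0$, rescaling $\xi$ in \eqref{eq:n} gives
\[
\rho(X,s)=\sqrt2\,\sgn(t)\int_0^\infty P^{(s)}\bigl(Y,-\sgn(t)\xi/\sqrt s\bigr)\,e^{-4\pi\sqrt s|t|\xi-2\pi\xi^2}d\xi,
\]
and for $t=0$ one takes the mean of the two one-sided limits. So $\rho$ is holomorphic for $|\arg s|<\pi$. Estimating the integral for $|\arg s|\le3\pi/4$ and using Cauchy's formula, we get
\begin{equation}\label{eq:rho}
\partial_s^j\rho(X,s)\ll_j|s|^{-j}\frac{(1+\lambda)^{k/2}}{1+|s|^{1/2}|t|}\qquad(\Re s\ge0,\ |s|\ge\tfrac12).
\end{equation}

\subsection{The completion in two variables}
Let $\sum'$ denote summation over $\zeta\in\Gamma\backslash\Hb$ and $X\in V$ with the weight $\varphi(X)/o_\zeta$, where $t,\lambda,n,\rho$ refer to $e_\zeta$ and $P_\zeta$. Define
\[
\Theta^*(\tau,w):={\sum}'n(X,s)\,q^{Q(X)}={\sum}'\rho(X,s)\,\ebf(\lambda\tau-t^2w).
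\]
This is holomorphic on $\Hb\times\Hb^-$. The next proposition is a variant of the results of \cite{BFIL,ABS}. We include a proof because we need this particular kernel in all weights and levels.

\begin{prop}\label{prop:compl}
There is a $q$-series $G$ representing the traces $\Tr_m(f)$ such that $G(\tau)+\Theta^*(\tau,\bar\tau)$ is modular of weight $\kappa$, with moderate growth at the cusps.
\end{prop}

\begin{proof}
Shrinking $\Gamma$ multiplies the traces and $\Theta^*$ by the same index, so we may assume that $\Gamma$ is the torsion-free discriminant kernel of a small lattice. We use three known results.
\begin{enumerate}[(a)]
\item The proposition holds if $k=0$ and $f\,dz$ is a differential of the third kind on the compactified curve \cite[Theorem 3.7]{BFIL}.
\item For every cocycle $\phi:\Gamma\to\Hc_k$, the numbers $\sum_{X\in\Gamma\backslash V,\,Q(X)=m}\varphi(X)\phi(\gamma_X)(X)$, for $m>0$ and $m\notin\Ec$, are coefficients of a holomorphic modular form of weight $\kappa$ \cite{Sh,FM06,FM11}.
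\item Let $\Box=\Delta_Y-\partial_t^2$, which does not depend on $e$, and let $\mathsf E$ be the Euler operator. If $pe^{-2\pi Q}$ is a Schwartz function and $(\mathsf E-\Box/(8\pi))p=kp$, then $v^{-k/2}\sum\varphi(X)p(\sqrt vX)q^{Q(X)}$ is modular of weight $\kappa$ with moderate growth. The full modular group acts on these series through the Weil representation on $\varphi$ \cite{Vi}.
\end{enumerate}

Let $\zeta$ run over representatives of the poles. We may assume that $\sum_\zeta P_\zeta=\sum_i(\gamma_iR_i-R_i)$ with $\gamma_i\in\Gamma$ and $R_i\in\Hc_k$. For $k>0$ this holds because $\Hc_k$ is a non-trivial irreducible $\Gamma$-module. For $k=0$ it is the residue theorem if $\Gamma\backslash\Hb$ is compact. Otherwise we remove all residues in $\Hb$ by means of (a).

Fix $z_0\in\Hb$, and let $(z_j,P_j)$ run over the pairs $(\zeta,P_\zeta)$, $(z_0,R_i)$ and $(\gamma_iz_0,-\gamma_iR_i)$. Then $\sum P_j=0$. Put
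\begin{equation}\label{eq:Z}
Z(\tau):=-\frac12\sum_{X}\varphi(X)\sum_j\sgn(t_{z_j}(X))P_j(X)\,q^{Q(X)} .
\end{equation}
The theta series of $n_{z_0,R_i}$ and $n_{\gamma_iz_0,\gamma_iR_i}$ are equal. So $-(Z+\Theta^*(\tau,\bar\tau))$ is the series in (c) for
\[
p(X)=\sum_j\Bigl(\tfrac12\sgn(t_{z_j}(X))P_j(X)-n_{z_j,P_j}(X,2)\Bigr).
\]
Each summand is $\exp(-\Box/(16\pi))$ applied to a homogeneous function of degree $k$. It is therefore smooth, and it satisfies the differential equation because $[\mathsf E,\Box]=-2\Box$. The sum of the first terms vanishes unless $t_z(X)=0$ for some $z$ in the convex hull of the $z_j$, in which case $Q(X)\gg\|X\|^2$. Moreover $n(X,2)e^{-2\pi Q(X)}=\rho(X,2)e^{-2\pi(\lambda+t^2)}$. Thus $pe^{-2\pi Q}$ and its derivatives decay rapidly (compare \cite{RZ}), and (c) applies.

It remains to compare $Z$ with the traces. Join a base point to each $z_j$ by a segment $l_j$. For a path $\beta$ in general position put
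\[
I(\beta)=\frac1{2\pi i}\int_\beta f(z)X(z,1)^kdz-\sum_j\sum_{\gamma\in\Gamma}(\beta\cdot\gamma l_j)\,\gamma P_j\in\Hc_k,
\]
where a crossing of $\beta$ from right to left counts $+1$. By construction $I$ vanishes on small loops, hence on all loops. So its value on a path from a fixed $z$ to $\gamma z$ is a cocycle $\phi(\gamma)$. The number $\phi(\gamma_X)(X)$ does not depend on $z$. Compute it along $c_X$ pushed to the left and to the right, and take the mean. The mean intersection number of $c_X$ and $l_j$ is $-\frac12\sgn t_{z_j}(X)$ plus a term independent of $j$. Hence $\Tr_m(f)$ is the $m$th coefficient of $Z$ plus the number in (b).
\end{proof}

A holomorphic function on $\Hb\times\Hb^-$ is determined by its values on $w=\bar\tau$. Therefore
\begin{equation}\label{eq:two}
G(\gamma\tau)+\Theta^*(\gamma\tau,\gamma w)=J(\gamma,\tau)\bigl(G(\tau)+\Theta^*(\tau,w)\bigr)\qquad(\gamma\in\Gamma(M)).
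\end{equation}
We take $M$ so large that all exponents of $q$ under consideration lie in $M^{-1}\Zb$.

\subsection{The main theorem}
For an isogeny class $\cf\subset\Hb$, $m\in\Qb$ and $t>0$, consider the finite sum
\[
\Ac_\cf(m,t):=\sum_{\zeta\in\Gamma\backslash\cf}\frac1{o_\zeta}\sum_{Q(X)=m,\ |t_\zeta(X)|=t}\varphi(X)\sgn(t_\zeta(X))P_\zeta(X),
\]
and put $\Ac=\sum_\cf\Ac_\cf$. We call $\cf$ \emph{balanced} if $\Ac_\cf$ vanishes identically. This depends only on the residues of $f$ in $\cf$. We say that $\sum a(m)q^m$ \emph{nearly represents} the traces if, for some $\delta>0$,
\[
\sum_{0<m\le x,\ m\notin\Ec}|\Tr_m(f)-a(m)|^2=O(x^{\kappa-\delta}).
\]

\begin{thm}\label{thm:main}
\begin{enumerate}[(i)]
\item If all isogeny classes are balanced, then $\Theta^*=0$ and $G$ is a holomorphic modular form. Conversely, if a mock modular form of weight $\kappa$ nearly represents the traces, then all classes are balanced.
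\item If all classes of non-CM points are balanced, then $G\in\Mc$, and for $k=0$ it is mixed mock modular. Conversely, if an element of $\Mc$ nearly represents the traces, then all classes of non-CM points are balanced.
\end{enumerate}
\end{thm}

\subsection{Recovering the non-holomorphic part}
We would like to let $\gamma w\to\infty$ in \eqref{eq:two}. The following lemma controls this uniformly, with no Diophantine condition on the poles.

\begin{lemma}\label{lem:slab}
Let $L$ be large, $R=L^{20}$ and $E_R(\tau):=\Theta^*(\tau,\tau-iR)$. For $L^{-5/2}\le y\le L^{-2}$,
\[
\int_0^M|E_R(u+iy)|^2du\ll y^{1/4-\kappa}.
\]
\end{lemma}

\begin{proof}
Here $s=R$, and we may treat one pole at a time. By \eqref{eq:rho}, the terms with $|t|>L^{-9}$ or $\lambda>L^3$ contribute $O(1)$ to $E_R$. Any three of the remaining lattice vectors have determinant $O(L^{-6})$, so these vectors span a rational space of dimension at most $2$. Choose a basis from among them. Its Gram determinants for the majorant $\lambda+t^2$ are $\gg1$, and they differ from those for $Q$ by $O(L^{-15})$. So $Q$ is positive definite on this space.

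A positive definite integral binary form with minimum $a$ represents $n>0$ at most $6\sigma_0(an)$ times, because $a$ times the form is a norm from an imaginary quadratic order. In our case $a,n\ll L^3$. The remaining terms thus form a series in $q^m$, $m\ge0$, with coefficients $O(L^\varepsilon(1+m)^{k/2})$. Its mean square is $O(L^{2\varepsilon}y^{-k-1})$.
\end{proof}

\begin{prop}\label{prop:recover}
Let $G$ be a $q$-series satisfying \eqref{eq:two}. Let $F\in\Mc$, and suppose that $F-G=\sum b(m)q^m$ with $\sum_{m\le x}|b(m)|^2=O(x^{\kappa-\delta})$, $\delta>0$. Then $\Ac(m_0,t_0)=0$ whenever $\lambda_0:=m_0+t_0^2$ is irrational. If $F$ is mock modular of weight $\kappa$, the same holds whenever $\lambda_0\neq0$.
\end{prop}

\begin{proof}
We may assume $\delta\le1/4$. Fix a non-zero $\psi\ge0$ in $C_c^\infty((1,2))$. Let $U$ be large and $L=U^A$, with $A\ge10$ fixed. Put $\Omega=\{U\le u\le2U,\ 1\le v\le2\}$ and
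\[
I_U(h):=\frac1U\int_\Omega\psi'(u/U)\,h(\tau)\,\ebf(-\lambda_0\tau)\,du\,dv,\qquad\psi_U(x):=\frac1U\psi(-x/U)\,\ebf(t_0^2x).
\]
Let $p$ run over the $\Pi\asymp L/\log L$ primes in $(L,2L]$. Put $c=Mp$, and let $d\equiv1\pmod M$ satisfy $p\nmid d$ and $U<d/c<2U$. Complete each pair $(c,d)$ to one $\gamma\in\Gamma(M)$ with $\|\gamma\|\ll LU$. Define
\[
x_\gamma:=-\frac dc,\qquad a_\gamma:=\frac{\psi_U(x_\gamma)}{\Pi p},\qquad\Av h(\tau):=\sum_\gamma a_\gamma J(\gamma,\tau)^{-1}h(\gamma\tau).
\]
Then $\sum|a_\gamma|\ll1$ and $\sum|a_\gamma|^2\ll U^{-1}L^{-2}\log L$. We evaluate $I_U(\Av F)$ in two ways. We write $O(U^{-\infty})$ for a quantity that is $O(U^{-j})$ for every $j$.

\emph{Step 1: $I_U(\Av F)=O(U^{-\infty})$.} If $h$ is periodic and holomorphic, its Fourier expansion and $\int\psi'=0$ give $I_U(h)=O(U^{-\infty})$. If $r$ is as in Lemma \ref{lem:mock}, Cauchy's formula gives $r^{(j)}\ll(LU^2)^BU^{-j}$ on $\Omega$. So integration by parts in $u$ gives $I_U(hr)=O(U^{-\infty})$, uniformly in $\gamma$, provided that $\lambda_0$ is not a frequency of $h$. In both cases of the proposition the claim now follows from Lemma \ref{lem:mock}.

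\emph{Step 2: the transformation law.} Put $w_\gamma=\gamma^{-1}(\gamma\tau-iR)$ and $E=F-G-E_R$. By \eqref{eq:two},
\begin{equation}\label{eq:Av}
\Av F(\tau)=\Bigl(\sum_\gamma a_\gamma\Bigr)G(\tau)+\sum_\gamma a_\gamma\Theta^*(\tau,w_\gamma)+\Av E(\tau).
\end{equation}
The first term is periodic, so it contributes $O(U^{-\infty})$ to $I_U$. For $\tau\in\Omega$ we have $\Im\gamma\tau\asymp y:=(LU)^{-2}$. The matrices $\gamma$ have distinct bottom rows, and $\Omega$ meets $O(U)$ fundamental domains of $\SL_2(\Zb)$. So the sets $\gamma\Omega$ cover each point of $\Hb/M\Zb$ at most $O(U)$ times. The Cauchy--Schwarz inequality, Lemma \ref{lem:slab} and the hypothesis on $b(m)$ give
\[
\int_\Omega|\Av E|^2du\,dv\ll\frac{\log L}{UL^2}\sum_\gamma\int_{\gamma\Omega}v^\kappa|E|^2\frac{du\,dv}{v^2}\ll\frac{\log L}{L^2}\,y^{\delta-1}\ll U^2L^{-\delta}.
\]
Hence $I_U(\Av E)\ll UL^{-\delta/2}$.

\emph{Step 3: Poisson summation.} We claim that on $\Omega$ the middle term of \eqref{eq:Av} equals $\Theta_U(\tau)+O(L^{-1/2})$, where
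\[
\Theta_U(\tau):={\sum}'\ebf(\lambda\tau)\int_\Rb\psi_U(x)\,\rho(X,-i(\tau-x))\,\ebf(-t^2x)\,dx .
\]
Put $\epsilon=1/(c^2R)\asymp L^{-22}$. From $1/(w_\gamma-x_\gamma)=1/(\tau-x_\gamma)+i/\epsilon$ we get $w_\gamma=x_\gamma-i\epsilon+O(\epsilon^2)$. By \eqref{eq:count} and \eqref{eq:rho}, $\partial_w\Theta^*\ll1/\epsilon$ for $\Im w\le-\epsilon/2$. So we may replace $w_\gamma$ by $x_\gamma-i\epsilon$ at a cost of $O(\epsilon)$.

Fix $p$, and put $f_X(x)=\psi_U(x)\rho(X,\epsilon-i(\tau-x))$ and $\omega(X)=(1+\lambda)^{k/2}/(1+|t|)$. By \eqref{eq:rho}, the Fourier transform satisfies $\widehat f_X(\xi)\ll\omega(X)(1+|\xi|)^{-2}$. The points $x_\gamma$ run through a coset of $p^{-1}\Zb$ in $(-2U,-U)$, with $O(U)$ points omitted. Therefore
\[
\frac1p\sum_df_X(x_\gamma)\ebf(-t^2x_\gamma)-\widehat f_X(t^2)\ll\omega(X)\Bigl(\frac1p+\sum_{n\ne0}(1+|t^2+np|)^{-2}\Bigr).
\]
An integer $l\ne0$ has $O(\log(2|l|))$ prime factors, so the sum of the last bracket over $p$ is $O(\log(2+|t|))$. We multiply by $\Pi^{-1}|\ebf(\lambda\tau)|e^{-2\pi\epsilon t^2}$ and sum over $X$ using \eqref{eq:count}. The total error is $O(\Pi^{-1}\log^2L)$. In the main terms we may put $\epsilon=0$ at a cost of $O(\epsilon)$. This proves the claim.

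Steps 1--3 give $I_U(\Theta_U)\ll U^{1-A\delta/2}$. As $\Theta_U$ does not depend on $A$, we conclude that $I_U(\Theta_U)=O(U^{-\infty})$.

\emph{Step 4: isolating one frequency.} The pairs $(\lambda,t^2)$ form a closed discrete subset of $\Rb^2$. If $(\lambda,t^2)\ne(\lambda_0,t_0^2)$, we integrate by parts in $u$ or in $x$, using \eqref{eq:rho} and $|\tau-x|\asymp U$. The term of $X$ in $I_U(\Theta_U)$ is then
\[
\ll_j U^{-j}\,\omega(X)e^{-2\pi\lambda}\bigl(|\lambda-\lambda_0|+|t^2-t_0^2|\bigr)^{-j},
\]
which is summable for $j\ge2$. Let $\varrho(s)$ be the finite sum $\sum'\rho(X,s)$ over the terms with $(\lambda,t^2)=(\lambda_0,t_0^2)$. We have shown that
\begin{equation}\label{eq:flat}
\int_1^2\!\!\int_1^2\!\!\int_1^2\psi'(u)\psi(x)\,\varrho\bigl(v-iU(u+x)\bigr)\,du\,dx\,dv=O(U^{-\infty}).
\end{equation}
By \eqref{eq:erfc} and \eqref{eq:rho}, $\varrho$ has an asymptotic expansion $\sum_{n\ge1}c_ns^{-n/2}$ as $s\to\infty$ in $\Re s\ge0$. For $n\ge1$ we have
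\[
\iint\psi'(u)\psi(x)(u+x)^{-n/2}du\,dx=\frac n2\iint\psi(u)\psi(x)(u+x)^{-n/2-1}du\,dx>0 .
\]
So a first non-zero $c_n$ would contradict \eqref{eq:flat}, and all $c_n$ vanish. On the other hand, $\varrho(s)$ is $\frac12\Ac(m_0,t_0)e^{2\pi st_0^2}\erfc(\sqrt{2\pi s}\,t_0)$ plus a Laurent polynomial in $\sqrt s$. The asymptotic series of $e^{x^2}\erfc(x)$ has infinitely many non-zero terms. Hence $\Ac(m_0,t_0)=0$.
\end{proof}

\subsection{Separating the isogeny classes}\label{subsec:sep}
Let $\cf$ be the class of $z$, put $e=e_z$, and let $\Theta^*_\cf$ be the part of $\Theta^*$ coming from $\cf$. For each representative $\zeta\in\cf$ of a pole choose $g_\zeta\in\Or(V)$ with $g_\zeta e=e_\zeta$. Define $\Phi:V\to\Hc_k$ by
\begin{equation}\label{eq:Phi}
\Phi(X):=\sum_\zeta\frac1{o_\zeta}\sum_\pm\pm\varphi(\pm g_\zeta X)\,P_\zeta\circ(\pm g_\zeta).
\end{equation}
Extend $\Ac_\cf$ to an odd function of $t$. Then
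\[
\Ac_\cf(m,t)=\sum_{Q(X)=m,\ t_e(X)=t}\Phi(X)(X),\qquad2\Theta_\cf^*=\sum_Xn_{e,\Phi(X)}(X,s)\,q^{Q(X)} .
\]
The space $V_e=V\cap e^\perp$ is positive definite, and $t_e$ is injective on its orthogonal complement $V_e^\perp\subset V$. The stabilizer $\Or_e$ of $e$ in $\Or(V)$ is $\Or(V_e)$. By Witt's theorem, the fibres of $X\mapsto(Q(X),t_e(X))$ are the $\Or_e$-orbits. We call $\dim V_e^\perp$ the \emph{rank} of $\cf$. It equals $1$ for CM points. Otherwise $\Or_e$ is finite.

\begin{lemma}\label{lem:generic}
A non-CM class $\cf$ is balanced if and only if $\Psi(X):=\sum_{h\in\Or_e}\Phi(hX)\circ h$ vanishes for all $X\in V$, and then $\Theta^*_\cf=0$. If $\Ac(m,t)=0$ whenever $m\notin\Ec$ and $t^2\notin\Qb$, then all non-CM classes are balanced.
\end{lemma}

\begin{proof}
The number $\Ac_\cf(Q(X),t_e(X))$ is a positive multiple of $\Psi(X)(X)$. The function $\Psi$ is constant on the cosets of a lattice, and these are Zariski dense. This gives the equivalence. Summing over $\Or_e$-orbits gives $\Theta_\cf^*=0$.

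Suppose that $\cf$ is an unbalanced class of maximal rank, and that this rank is at least $2$. Choose a coset on which $\Psi$ is a fixed non-zero polynomial. Call a subset of $V$ \emph{thin} if it lies in a finite union of proper subvarieties and of sets on which a rational quadratic form of rank at least $2$ takes square values. By Hilbert's irreducibility theorem, a coset of a lattice is not thin \cite[Chapter 3]{Se}. The conditions $\Psi(X)(X)=0$ and $Q(X)\in\Ec$ define thin subsets of our coset.

The condition $t_e(X)^2\in\Qb$ is a system of rational quadratic equations. It does not hold identically, since otherwise polarization would give $\dim_\Qb t_e(V)=1$. So it defines a thin set.

Let $e'$ belong to another unbalanced class. We show that the set of $X$ with $Q(X)=Q(X')$ and $t_e(X)=t_{e'}(X')$ for some $X'\in V$ is thin. This is clear if $t_e(V)\not\subset t_{e'}(V)$. Otherwise the two spaces are equal by maximality, and there is a linear isomorphism $g:V_e^\perp\to V_{e'}^\perp$ with $t_{e'}\circ g=t_e$. If $g$ were an isometry, it would extend to an element of $\Or(V)$ taking $e$ to $e'$. So $Q_1=Q-Q\circ g$ is a non-zero form on $V_e^\perp$. For $X=X_1+X_0\in V_e^\perp\oplus V_e$, our condition says that $Q_1(X_1)+Q(X_0)\in Q(V_{e'})$. In rank $3$ this defines a quadric. In rank $2$ it says that a form of rank at least $2$ takes a value in a fixed multiple of the squares. Both sets are thin.

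For $X$ in our coset and outside all these sets, $\Ac(Q(X),t_e(X))=\Ac_\cf(Q(X),t_e(X))\ne0$. This contradicts the hypothesis.
\end{proof}

Now let $\cf$ be a CM class. Write $V=K\oplus\Qb X_0$, where $X_0\in\Rb e$ and $K=V_e$ is an imaginary quadratic field on which $Q$ is a multiple of the norm. For a finite set $S$ of primes put $V_S=\prod_{p\in S}V\otimes\Qb_p$, and define $K_S$ likewise. Take $S$ so large that $\Oc_K[1/S]$ is a principal ideal domain, and that $\Phi$ is supported on $\Lambda_S=\Oc_K[1/S]\oplus\Zb[1/S]X_0$ and agrees there with a locally constant, compactly supported function $\Phi_S$ on $V_S$. The stabilizer $H$ of $\Lambda_S$ in $\Or_e$ consists of the maps $Y\mapsto\epsilon Y$ and $Y\mapsto\epsilon\bar Y$, with $\epsilon$ an $S$-unit of norm $1$.

\begin{lemma}\label{lem:CM}
For a CM class $\cf$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\Ac_\cf(m,t)=0$ whenever $m\notin\Ec$ and $m+t^2>0$.
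\item $\Psi(X):=\sum_{h\in H}\Phi_S(hX)\circ h$ vanishes for all $X\in V_S$ whose component $Y$ lies in $K_S^\times$.
\item $\cf$ is balanced and $\Theta^*_\cf=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $S$-units are discrete in $K_S^\times$. So the sum in (b) is locally finite, and $\Psi$ is locally constant. Clearly (c) implies (a).

Assume (a), and let $X=Y+xX_0$ be as in (b). Every ray class of $K$ contains infinitely many split primes. Hence there are infinitely many $\pi\in K$, lying in a given neighbourhood of $Y$, that generate split prime ideals of $\Oc_K[1/S]$ above distinct rational primes. The elements of $\Oc_K[1/S]$ with the same norm as $\pi$ form one free $H$-orbit. Choose $x'\in\Zb[1/S]$ close to $x$ at all $p\in S$, and so large that $X'=\pi+x'X_0$ has $Q(X')<0$. Then
\[
\Psi(X)(X')=\Psi(X')(X')=\Ac_\cf(Q(X'),t_e(X'))=0 .
\]
There are infinitely many choices of $x'$. So the homogeneous polynomial $\Psi(X)$ vanishes on the infinitely many planes spanned by $\pi$ and $X_0$. This proves (b).

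Assume (b). Summing over $H$-orbits shows that the vectors with $Y\ne0$ contribute nothing to $\Ac_\cf$ or $\Theta_\cf^*$. Fix $X\in\Qb X_0$, and let $\Phi^\circ(Y)$ be the average of the polynomial $\Phi(Y+X)$ over the real orthogonal group of $e^\perp$. By (b), the weight one theta series $\sum_{Y\in K}\Phi^\circ(Y)q^{Q(Y)}$ is constant. It is therefore zero, and $\Phi^\circ(0)=0$. Since $P(X)$ and $n_{e,P}(X,s)$ depend only on the average of $P$, the vector $X$ contributes nothing either.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $F\in\Mc$ nearly represents the traces, and let $m_0\notin\Ec$. A rational non-square is a non-square in some $\Qb_p$, so there is a progression $m_0+M_0\Zb$ disjoint from $\Ec$. Restrict $F$, $G$ and $\Theta^*$ to the exponents in this progression. This is an average of rational translates. It therefore preserves the type of $F$, and it preserves \eqref{eq:two} with a larger $M$. Its effect on $\Theta^*$ is to multiply $\varphi$ by the characteristic function of $Q(X)\in m_0+M_0\Zb$. Proposition \ref{prop:recover} now gives $\Ac(m_0,t)=0$ for $t^2\notin\Qb$. By Lemma \ref{lem:generic}, all non-CM classes are balanced.

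If $F$ is mock modular of weight $\kappa$, we get $\Ac(m_0,t)=0$ whenever $m_0+t^2>0$. Distinct CM classes have no value $t\ne0$ in common. Indeed, $te$ and $te'$ would be rational vectors of the same length, and Witt's theorem would make them $\Or(V)$-equivalent. So each CM class satisfies Lemma \ref{lem:CM}(a) and is balanced. This proves both converse statements.

By the two lemmas, balanced classes do not contribute to $\Theta^*$. This gives the rest of (i). For the rest of (ii), we may assume that only CM points occur in $\Theta^*$, and we split the lattice as in \cite{BFIL,ABMS}. At a CM point, $\varphi$ is a finite sum of products $\varphi_1(Y)\varphi_2(t)$, and $P=\sum_bP_b(Y)t^b$. So $\Theta^*(\tau,\bar\tau)$ is a finite sum of products $\theta_b\nu_b$, where
\[
\theta_b=\sum_Y\varphi_1(Y)P_b^{(2v)}(Y)q^{Q(Y)},\qquad\nu_b=\sum_t\frac{\varphi_2(t)}{2}q^{-t^2}\int_\Rb(\sgn t-\sgn\xi)\xi^b\gs_{2v}(t-\xi)d\xi .
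\]
The binary theta series $\theta_b$ is modular of weight $1+k-b$ and is almost holomorphic, that is, a polynomial in $1/v$ with holomorphic coefficients. Differentiating in $v$ shows that $\nu_0=g_0^*$ and $\nu_1=g_1^*$ for unary theta series $g_0,g_1$ of weights $3/2$ and $1/2$. For $k=0$ this says that $G$ is mixed mock modular.

In general, let $h$ be $\xi^b$ or $\xi^b\sgn\xi$. Differentiating the integral $h*\gs_s$ in $s$ and using its homogeneity gives
\[
(\xi^2h)*\gs_s=\Bigl(t^2+\frac1{2\pi}\partial_s+\frac{b+1/2}{2\pi s}\Bigr)(h*\gs_s).
\]
So $-\nu_{b+2}$ is the image of $\nu_b$ under the raising operator $\frac1{2\pi i}\partial_\tau-\frac{b+1/2}{4\pi v}$. Choose mock modular forms $\mu_0,\mu_1$ with $\mu_b+\nu_b$ modular of weight $b+1/2$, and define $\mu_b$ for $b\ge2$ by the same recursion. Then $G-\sum\theta_b\mu_b$ is modular and almost holomorphic. The constant term in $1/v$ of an almost holomorphic modular form is a polynomial in $E_2$ with weakly holomorphic coefficients. The constant term of $\mu_b$ is a multiple of a derivative of $\mu_0$ or $\mu_1$. Taking constant terms gives $G\in\Mc$. \qed

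\section{The modular curve $X_0(N)$}\label{sec:N}

\subsection{A Radon transform on the tree}\label{subsec:tree}
Fix a prime $p$. Let $v_0$ be the standard vertex of the Bruhat--Tits tree of $\PGL_2(\Qb_p)$, and put $v_i=D_p^iv_0$. For a binary form $X$ over $\Qb_p$, let $T(X)$ be the set of vertices $gv_0$ such that $(\det g)^{-1}X\circ g$ is integral. For $g=D_p^i$ this form is $[A/p^i,B,p^iC]$. Hence $T(X)$ is convex, its ends are roots of $X$, and it contains $(v_0,\dots,v_n)$ exactly when $X$ is integral with $p^n\mid A$.

The neighbours in $T(X)$ of a vertex of $T(X)$ correspond to the zeros in $\Pb^1(\mathbb F_p)$ of the reduction of the form at that vertex. So $T(X)$ is an apartment if the discriminant of $X$ is the square of a unit. In all other cases, a vertex with two neighbours in $T(X)$ lies in $T(X/p)$. Every vertex of $T(X/p)$ has all its neighbours in $T(X)$.

Let $\Tc$ be a vertex or an apartment. Call $X$ \emph{admissible} if it does not vanish at an end of $\Tc$. We will use two kinds of admissible \emph{test forms}.
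\begin{enumerate}[(T1)]
\item Given a vertex, choose a ray from it that moves away from $\Tc$, and take the translate of $[0,0,1]$ by an element carrying $(v_0,v_1,\dots)$ to this ray. Then $T(X)$ contains the given vertex, and all its other vertices are farther from $\Tc$.
\item Given an edge, take $X$ such that $T(X)$ contains the edge and the discriminant of $X$ is a fundamental discriminant divisible by $p$, for example a translate of $[p,0,1]$. Here ``fundamental'' refers to $\Zb_p$. Then $T(X)$ equals the edge.
\end{enumerate}

We consider functions on oriented paths of length $n$ without backtracking, supported within bounded distance of $\Tc$. If $\Tc$ is a vertex, let $\Fc_n$ be the space of all such functions. If $\Tc$ is an apartment, let $\Fc_n$ be the span of those that are eigenfunctions of the split torus of $\Tc$. For admissible $X$ we have the finite sum
\[
\Rc f(X):=\sum_{\sigma\subset T(X)}f(\sigma)\qquad(f\in\Fc_n).
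\]
For $n\le1$ this includes the horospherical Radon transforms studied in \cite{CGP}.

Let $\ws$ reverse paths, and let $\Fc_n^\pm$ be its eigenspaces. Let $\alpha$ and $\beta$ delete the last and the first vertex of a path, with pull-backs $\alpha^*,\beta^*$ and sums over fibres $\alpha_*,\beta_*$. Conjugation by $\ws$ interchanges $\alpha$ and $\beta$, and $\alpha_*\beta_*=\beta_*\alpha_*$. On $\Fc_n$ we have
\begin{equation}\label{eq:rel}
\alpha_*\alpha^*=p\quad(n\ge1),\qquad\alpha_*\beta^*=\beta^*\alpha_*\quad(n\ge2),\qquad\alpha_*\beta^*=\beta^*\alpha_*-\ws\quad(n=1).
\end{equation}
For $n\ge1$ put $\Nc_n=\Fc_n^-\cap\ker\alpha_*$, which is also killed by $\beta_*$. Define
\[
\Pc_0=0,\qquad\Pc_n=\Nc_n+\alpha^*\Pc_{n-1}+\beta^*\Pc_{n-1}.
\]
These spaces are $\ws$-stable. By \eqref{eq:rel} and induction, $\alpha_*$ and $\beta_*$ map $\Pc_n$ into $\Pc_{n-1}$.

\begin{lemma}\label{lem:flow}
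If $n\ge1$, $h\in\Fc_n^-$ and $(\alpha_*-\beta_*)h\in\Pc_{n-1}$, then $h\in\Pc_n$.
\end{lemma}

\begin{proof}
We have $\beta_*h=-\ws\alpha_*h$. For $n=1$ the hypothesis thus says $2\alpha_*h=0$. Let $n\ge2$. The function $h'=(\alpha_*+\beta_*)h$ is odd, and
\[
(\alpha_*-\beta_*)h'=(\alpha_*+\beta_*)(\alpha_*-\beta_*)h\in\Pc_{n-2}.
\]
By induction $h'\in\Pc_{n-1}$. So $\alpha_*h$ and $\beta_*h$ lie in $\Pc_{n-1}$.

The operator $\mathsf D=\alpha^*\alpha_*+\beta^*\beta_*$ commutes with $\ws$ and preserves $\Pc_n$, and $\mathsf Dh\in\Pc_n$. It acts by one and the same positive semidefinite matrix on each finite set of paths with given interior vertices, and its kernel is $\ker\alpha_*\cap\ker\beta_*$. So there is a polynomial $\mathsf q$ with $h-\mathsf q(\mathsf D)\mathsf Dh\in\Nc_n$.
\end{proof}

\begin{prop}\label{prop:tree}
The kernel of $\Rc$ on $\Fc_n$ is $\Fc_n^-+\Pc_n$.
\end{prop}

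\begin{proof}
Odd functions are in the kernel. For $n=0$, apply (T1) to a vertex of the support farthest from $\Tc$. For $n=1$, apply (T2). Let $n\ge2$. If $T(X)$ is not an apartment, a path lies in $T(X)$ exactly when its interior lies in $T(X/p)$. In this case
\begin{equation}\label{eq:desc}
\Rc f(X)=\Rc(\alpha_*\beta_*f)(X/p).
\end{equation}
If $T(X)$ is an apartment, then $\Rc(\alpha^*g)(X)=\Rc(\beta^*g)(X)=\Rc g(X)$. By induction, $\Rc$ kills $\Pc_n$.

Conversely, let $f\in\Fc_n^+$ with $\Rc f=0$. For a path $\sigma$ of length $n-1$, choose a ray that begins with $\sigma$ and does not tend to an end of $\Tc$. Let $h(\sigma)$ be the sum of $f$ over the forward subpaths of length $n$ of this ray. The rays for $\sigma$ and $\ws\sigma$ together form an apartment $T(X)$ with $X$ admissible, and
\[
h(\sigma)+h(\ws\sigma)=\tfrac12\Rc f(X)=0 .
\]
Hence $h$ is odd and independent of the choices. If $\sigma$ is far from $\Tc$, one of the two rays moves away from $\Tc$, so $h(\sigma)=0$. The construction is linear and commutes with the torus. Thus $h\in\Fc^-_{n-1}$, and $f=\alpha^*h-\beta^*h$.

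By \eqref{eq:desc}, the even function $\alpha_*\beta_*f=p(\beta_*-\alpha_*)h$ is in the kernel of $\Rc$. Here we use that $T(pX)$ is not an apartment when $T(X)$ is non-empty. By induction this function lies in $\Pc_{n-2}$. Lemma \ref{lem:flow} gives $h\in\Pc_{n-1}$, and so $f\in\Pc_n$.
\end{proof}

\begin{rmk}
An antisymmetric matrix with zero row sums, indexed by the neighbours of one vertex, defines an element of $\Nc_2$. So $\Pc_n$ contains non-zero even functions for all $n\ge3$. If $\Tc$ is an apartment, the unit flow along $\Tc$ lies in $\Nc_1$, and this happens already for $n=2$. These functions account for the negligible divisors of type (3).
\end{rmk}

\subsection{Proof of Theorem \ref{thm:N}}
Let $V$ be the space of rational binary forms with $Q=(B^2-4AC)/|\Delta|$. Then $\Or(V)=\{\pm1\}\times\PGL_2(\Qb)$. Let $\Gamma=\Gamma_0(N)$, and let $\varphi=\chi_\Delta$ on the lattice $\Lambda$ of integral forms $[NA,B,C]$, extended by zero. Then $\Tr_d(f)=\Tr_{N,\Delta,d}(f)$.

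We recall the definition of $\chi_\Delta$ from \cite[\S I.2]{GKZ}. It is zero unless $\gcd(A,B,C,\Delta)=1$ and $(B^2-4NAC)/\Delta$ is an integer and a square modulo $4N$. In that case it is $(\frac\Delta n)$, for any $n$ prime to $\Delta$ represented by a form $[N_1A,B,N_2C]$ with $N_1N_2=N$ and $N_i>0$. It is invariant under $\Gamma$, the $W_p$ and $\iota$, and $\chi_\Delta(-X)=\sgn(\Delta)\chi_\Delta(X)$.

The three types of negligible divisors are preserved by restriction to an isogeny class. By Theorem \ref{thm:main}, it therefore suffices to show that an element $P\in\Div_k(N)$ supported on the class $\cf$ of one point $z$ is negligible if and only if $\cf$ is balanced for $P$. Both conditions are unchanged if we replace $P$ by $\frac12(P+\iota P)$, so we assume $\iota P=P$.

\emph{Step 1: passing to trees.} Let $S$ be a large finite set of primes containing those dividing $2N\Delta$, such that $P$ is supported on the orbit of $z$ under $G_S=\PGL_2(\Zb[1/S])$. Let $H$ be the stabilizer of $z$ in $G_S$. It is $\Or_e$ if $z$ is not a CM point, and it is the group of Lemma \ref{lem:CM} otherwise. Put $n_p=\operatorname{ord}_p(N)$. By strong approximation, $G_S/\langle\Gamma,\iota\rangle$ is the set of tuples $\sigma=(\sigma_p)_{p\in S}$ of oriented paths of lengths $n_p$. The function
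\[
a(g):=(gP)_z\in\Hc_k
\]
is defined on this set, is $H$-equivariant, and is supported on finitely many $H$-orbits. Every such function comes from a unique $\iota$-invariant $P$ supported on $G_Sz$. Under this correspondence, $W_p$ is $\ws$ at $p$, the trace to level $N/p$ is $\alpha_*$, and the maps $P'\mapsto P'$ and $P'\mapsto D_pP'$ from level $N/p$ are $\alpha^*$ and $\beta^*$.

If $z$ is a CM point and $p$ splits in $K$, let $\Tc_p$ be the apartment joining the roots of $X_0$. Otherwise let $\Tc_p$ be a vertex. In the split case, $X_p$ is admissible exactly when $Y_p\in K_p^\times$, as one sees in coordinates with $X_0$ proportional to $[0,1,0]$.

We claim that $a\in\Hc_k\otimes\bigotimes_{p\in S}\Fc_{n_p}$. This is clear if $H$ is finite. In the CM case, the group $H^0$ of $S$-units of norm one is cocompact in the norm one torus $K_S^1$, by the $S$-unit theorem. An open subgroup of $K_S^1$ fixes the support of $a$ pointwise. So the components of $a$ in an $H^0$-eigenbasis of $\Hc_k$ are eigenfunctions of a subgroup of finite index in $K^1_S$. They are therefore finite sums of eigenfunctions of $K_S^1$ supported on single orbits, and these are pure tensors. Note also that $H$ acts semisimply on all such tensor products, since it is finite or has a subgroup of index two that acts diagonalizably.

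\emph{Step 2: the balancing condition.} Let $\varphi_S$ be the continuous extension of $\varphi$ from $\Lambda[1/S]$ to $V_S$. The two signs in \eqref{eq:Phi} contribute equally, as $\sgn\Delta=(-1)^{k+1}$. Unfolding the sum over $H$ cancels the factors $o_\zeta$. So Lemmas \ref{lem:generic} and \ref{lem:CM} show that $\cf$ is balanced if and only if
\begin{equation}\label{eq:bal}
\sum_{g\in G_S/\langle\Gamma,\iota\rangle}\varphi_S(g^{-1}X)\,a(g)=0
\end{equation}
for all $X\in V_S$ with admissible components. At non-split primes the restriction $Y_p\ne0$ has been dropped by continuity.

Let $S_2=\{p:p^2\mid N\}$ and $S_1=S\setminus S_2$. Since $\Delta$ is fundamental and a square modulo $4N$, we have $(\frac\Delta p)=1$ for $p\in S_2$. The conditions on the support of $\chi_\Delta$ are automatic at primes not dividing $\Delta$. Hence $\varphi_S$ is the product of a function $\varphi_1$ on $V_{S_1}$ and the characteristic functions of $\Lambda\otimes\Zb_p$ for $p\in S_2$. Here $\varphi_1$ is given by the definition of $\chi_\Delta$ read over $\prod_{p\in S_1}\Zb_p$.

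Suppose that $g\in G_S$ fixes the standard paths at all $p\in S_1$. After scaling, $g$ lies in $\GL_2(\Zb_p)$ and is upper triangular modulo $N$ for these $p$, and $|\det g|$ is a product of powers of primes in $S_2$. Passing from $X$ to $gX$ multiplies the represented numbers $n$ by $|\det g|$. So $g$ fixes $\varphi_1$. Thus, for general $g\in G_S$, the function $\varphi_{\sigma'}=\varphi_1\circ g^{-1}$ depends only on $\sigma'=(\sigma_p)_{p\in S_1}$. By Atkin--Lehner invariance it does not depend on the orientations. Condition \eqref{eq:bal} now says that $a$ is killed by
\[
\Rc_1\otimes\bigotimes_{p\in S_2}\Rc,\qquad\text{where}\quad\Rc_1b:=\sum_{\sigma'}b(\sigma')\varphi_{\sigma'} .
\]

\emph{Step 3: the kernel.} The map $\Rc_1$ is injective on functions that are even at every prime. Indeed, let $b\ne0$ be such a function, and choose $\sigma'$ in its support so that $\sum_{p\in S,\,p\nmid N}\operatorname{dist}(\sigma_p,\Tc_p)$ is maximal. Choose $X_p$ by (T1) if $p\nmid N$, and by (T2) if $p\,\|\,N$. If $p$ divides both $N$ and $\Delta$, use a translate of $[N,r,(r^2-\Delta)/(4N)]$ in (T2). The conditions on the support of $\chi_\Delta$ then hold at every prime, so $\varphi_{\sigma'}(X)\ne0$. Only $\sigma'$ and its reorientations contribute to $\Rc_1b(X)$, which is therefore non-zero.

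The kernel of a tensor product of linear maps is spanned by the kernels of the factors. By Proposition \ref{prop:tree}, condition \eqref{eq:bal} holds if and only if $a$ is a sum of functions each of which, at some $p\mid N$, is odd or is an iterated pull-back under $\alpha^*$ and $\beta^*$ from some $\Nc_n$ with $1\le n\le n_p$. By semisimplicity, the summands and the functions of which they are pull-backs can be chosen $H$-equivariant. By Step 1 they then correspond to divisors of types (2) and (3). Conversely, a negligible $\iota$-invariant $P$ gives such a sum once $S$ is large enough. \qed

\section{Indefinite theta functions and the size of winding numbers}

Let $k=0$. The series \eqref{eq:Z}, for any points $z_j$ and constants $P_j$ with sum zero, is a combination of the holomorphic theta functions of Zwegers \cite{Zw}.

\begin{prop}\label{prop:mean}
If $Z=\sum Z_mq^m$ is not zero, then $\sum_{m\le x}|Z_m|^2\sim Cx^{3/2}$ with $C>0$.
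\end{prop}

\begin{proof}
Form $\Theta^*$ with the pairs $(z_j,P_j)$. Let $y=L^{-2}$ and $\tau'=u+iy$, and let $\|\cdot\|$ be the quadratic mean over $0\le u\le M$. By Parseval's formula and Karamata's Tauberian theorem, it suffices to show that $y^{3/4}\|Z\|$ has a positive limit as $y\to0$. By Lemma \ref{lem:slab}, $y^{3/4}\|E_R\|\to0$.

Write $\tau'=\gamma\tau$, with $\gamma\in\SL_2(\Zb)$, $c>0$, and $\tau$ in the standard fundamental domain. Put $v=\Im\tau$, $x=-d/c$, $\beta=u-a/c$ and $w=\gamma^{-1}(\tau'-iR)$. By (c) in the proof of Proposition \ref{prop:compl},
\[
y^{3/4}|Z(\tau')+E_R(\tau')|=v^{3/4}|Z_\gamma(\tau)+\Theta_\gamma^*(\tau,w)|,
\]
where the subscript means that $\varphi$ is replaced by one of finitely many functions, depending on $\Gamma(M)\gamma$. We have
\[
\tau-x=\frac{-1}{c^2(\beta+iy)},\qquad w-x=\frac{-1}{c^2(\beta+iy-iR)},\qquad v=\frac y{c^2(\beta^2+y^2)}\ge\frac12 .
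\]
In particular $c\ll L$, $\beta\ll1/(cL)$, $|w-x|\ll L^{-20}$ and $|\Im w|\gg L^{-22}$. For $T\ge1$, split $\Theta_\gamma^*=\Theta^{\le T}+\Theta^{>T}$ according to the size of $|t|$.

To bound $\Theta^{>T}$, we treat each $z_j$ and each of the finitely many functions $\varphi$ separately. The term of $X$ is $\ebf(-Q(X)d/c)$ times a function of $(X,c,\beta)$. By \eqref{eq:rho} it is $O(v^{-1/2}\omega_X)$, where $\omega_X=e^{-\pi\lambda-t^2/L^{23}}/|t|$. For fixed $(c,\beta)$, each class of $d$ modulo $Mc$ occurs $O(1)$ times, since $ad\equiv1\pmod c$. Also $\int v^{1/2}d\beta\ll(cL)^{-1}\log(2+L/c)$. Summing over all $d$ modulo $Mc$ gives
\[
\|v^{3/4}\Theta^{>T}\|^2\ll\frac1L\sum_{c\ll L}\log(2+L/c)\sum_{\substack{|t|,|t'|>T\\ Q(X)-Q(X')\in c\Zb}}\omega_X\omega_{X'} .
\]
The pairs with $Q(X)\ne Q(X')$ contribute $O(L^{-1/2})$, by the divisor bound and \eqref{eq:count}. If $Q(X)=m$ and $n\le\lambda<n+1$, then $t$ lies in two intervals of length at most $1$. So $\sum_{Q(X)=m}e^{-\pi\lambda}\ll1$ uniformly in $m$. By the Cauchy--Schwarz inequality, the other pairs contribute $\ll\sum_{|t|>T}e^{-\pi\lambda}t^{-2}\ll1/T$.

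In $\Theta^{\le T}$ we may replace $w$ by $x$, with an error $O_T(L^{-20})$, which is harmless since $v\le L^2$. The expression
\[
\Xi_T:=v^{3/2}|Z_\gamma(\tau)+\Theta^{\le T}(\tau,x)|^2
\]
defines a function on $\Gamma(M)\backslash\SL_2(\Rb)$, if we write $g=\gamma g_0$ with $\tau=g_0i$ in the fundamental domain and put $x=g_0\infty$. It is continuous almost everywhere, and we are evaluating it on the closed horocycle of height $y$. The vector $X=0$ contributes nothing, and every other vector has $\lambda\gg1$ or $|t|\gg1$. So \eqref{eq:rho} gives $\Xi_T\ll_Tv^{1/2}$. Moreover
\[
\int_0^Mv^{3/4}du\ll\sum_{c\ll L}c^{-1/2}y^{1/4}\ll1,
\]
so $\Xi_T$ is uniformly integrable on these horocycles. They become equidistributed for the Haar probability measure as $y\to0$ \cite{Sa}. We conclude that
\[
\limsup_{y\to0}\,\Bigl|\,y^{3/4}\|Z\|-\Bigl(\int\Xi_T\Bigr)^{1/2}\Bigr|\ll T^{-1/2}.
\]
Hence $y^{3/2}\|Z\|^2$ converges to $\lim_{T\to\infty}\int\Xi_T$.

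For fixed $\tau$, the point $x$ is distributed according to the harmonic measure of $\Hb^-$ at $\bar\tau$. The function $\Theta^{\le T}(\tau,\cdot)$ is bounded and holomorphic on $\Hb^-$ and continuous up to $\Rb$, so its mean over $x$ is $\Theta^{\le T}(\tau,\bar\tau)$. By the Cauchy--Schwarz inequality and Fatou's lemma, our limit is at least the mean of $v^{3/2}|Z(\tau)+\Theta^*(\tau,\bar\tau)|^2$ over $\Gamma(M)\backslash\Hb$. If this mean were zero, then $Z(\tau)=-\Theta^*(\tau,w)$ for all $w$. Letting $w\to-i\infty$ would give $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $N=1$ and $k=0$, a divisor $P$ is negligible exactly when $P+\iota P=0$, and $j(\iota z)=\overline{j(z)}$. Part (i) is therefore Theorem \ref{thm:N} for $f\,dz=\sum r_i\,dj/(j-a_i)$.

For (ii), choose $z_1,z_2\in\Hb$ with $j(z_1)=a$ and $j(z_2)=b$. The difference of the winding numbers of a loop in $\Pb^1(\Cb)$ around $a$ and $b$ is its intersection number with the image of the segment from $z_2$ to $z_1$. Unfolding gives, for all $d>0$,
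\[
\Ind_d(a)-\Ind_d(b)=-\frac12\sum_{X\in\Qc_{d|\Delta|}}\chi_\Delta(X)\bigl(\sgn t_{z_1}(X)-\sgn t_{z_2}(X)\bigr).
\]
These are the coefficients of a series \eqref{eq:Z}, which is non-zero by (i). Proposition \ref{prop:mean} completes the proof.
\end{proof}

\end{document}
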